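\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ER}{Erd\H{o}s--R\'{e}nyi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\bar d}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1}}

\title{Estimating \ER\ Graphs with Node Differential Privacy\\ by Subtracting Excess Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Sealfon and Ullman (NeurIPS 2019) that the parameter of an \ER\ graph can be estimated with node differential privacy, in quadratic time, to near-optimal accuracy. The proof also gives their optimal bound for graphs with concentrated degrees. Our estimator subtracts from the edge count the amounts by which degrees fall outside a window around the average, and then adds noise. It depends only on the degree sequence, and its sensitivity can be read off from a single identity.
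\end{abstract}

\section{Introduction}

In a network, one person's data is the set of all edges at one node. \emph{Node differential privacy (node-DP)}~\cite{BBDS13,KNRS13} asks that an algorithm's output reveal little about any such set. Since a node can touch $n-1$ edges, even counting edges accurately under this constraint takes some care. The count must be replaced by a statistic that agrees with it on typical graphs and is stable on all the others.

The basic test case is the \emph{\ER\ graph} $G(n,p)$, in which each pair of the $n$ nodes is an edge independently with probability $p$, and the task is to estimate $p$ from one sample. Sealfon and Ullman~\cite{SU19} solved this problem with near-optimal accuracy in $O(n^2)$ time. Most of their proof is devoted to the sensitivity of a statistic that reweights every pair of nodes.

In this work we prove their theorem using a different statistic, for which that analysis takes a few lines. As they do, we first treat graphs whose degrees are all close to the average, and then pass to $G(n,p)$. The only outside result we need is the Chernoff bound.

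\subsection{Background: Private Estimators for the Edge Density}

Write $N=\binom n2$. The edge density $p_G=|E|/N$ of a sample $G$ from $G(n,p)$ has mean squared error $p(1-p)/N$. Making it $\eps$-node-DP by the Laplace mechanism~\cite{DMNS06} adds $\Theta(1/\eps^2n^2)$ to this error. Borgs, Chayes, Smith, and Zadik~\cite{BCSZ18} reduced the overhead to $\tilde O(p/\eps^2n^3)$, for $p,\eps\gtrsim\log(n)/n$, with an exponential-time algorithm. The efficient algorithm of~\cite{SU19} has the same overhead plus a term $\tilde O(1/\eps^4n^4)$.

Chen, Ding, Hua, and Steurer~\cite{CDHS24} later removed that extra term, in a high-probability guarantee. Their algorithm runs an exponential mechanism whose scores are computed by sum-of-squares programs, and it is considerably more involved than that of~\cite{SU19}. We do not match their rate for very small $\eps$. More recently, Raskhodnikova, Smith, Wagaman, and Zavyalov~\cite{RSWZ26} estimated $p$ from the degrees alone in the local model, where the achievable error is larger, and Aden-Ali et al.~\cite{ASSSU26} studied node-stable projections to graphs of bounded degree. To our knowledge, the original argument has remained the simplest proof of the two theorems below.

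\subsection{Our Results}

We give a new proof of the main theorem of~\cite{SU19}.

\begin{theorem}[\ER\ Graphs, Informal]\label{thm:er-informal}
For each $\eps>0$, an $\eps$-node-DP algorithm $\cA$ running in time $O(n^2)$ achieves, for all $p\in[0,1]$,
\[
\E_{G\sim G(n,p),\,\cA}\big[(\cA(G)-p)^2\big]
=\frac{p(1-p)}{\binom n2}
+\tilde O\left(\frac{\max\{p,1/n\}}{\eps^2n^3}+\frac1{\eps^4n^4}\right).
\]
\end{theorem}

The algorithm is not given any bound on $p$. Theorem~\ref{thm:er} makes the logarithmic factors explicit.

We also recover the general result behind this theorem. Let $\cG_{n,k}$ consist of the $n$-node graphs in which every degree is within $k$ of the average degree $\ad$.

\begin{theorem}[Concentrated-Degree Graphs, Informal]\label{thm:cd-informal}
For each $\eps>0$ and $k\ge1$, an $\eps$-node-DP algorithm $\cA$ running in time $O(n^2)$ achieves, for all $G\in\cG_{n,k}$,
\[
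\E_{\cA}\big[(\cA(G)-p_G)^2\big]=O\left(\frac{k^2}{\eps^2n^4}+\frac1{\eps^4n^4}\right).
\]
\end{theorem}

In both theorems privacy holds on all graphs, and only $O(n)$ time is needed once the degrees are known. Sealfon and Ullman also prove a lower bound matching Theorem~\ref{thm:cd-informal}. That is a separate result, which we neither use nor reprove.

\medskip
The main idea is as follows. Suppose we attach many new edges to a node $w$. Half of the increase in the degree sum appears at $w$. The other half is spread, one unit at a time, over nodes whose degrees still look ordinary, so averaging clipped degrees does not remove it. However, the increase in the number of edges is \emph{exactly} the increase in the degree of $w$. We therefore choose a window around $\ad$, let $e_v$ be the signed amount by which $\deg(v)$ lies outside it, and use
\[
f(G)=|E|-\sum_v e_v .
\]
When $w$ is rewired, the changes in $|E|$ and in $e_w$ cancel, up to about the width of the window. Every other $e_v$ moves by $O(1)$, and it does not move at all if $v$ stays inside the window. If the window has width $O(r)$ and at most $r$ nodes lie outside it, then $f$ changes by $O(r)$.

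This statistic replaces the node weights, pair weights, and smoothing parameter of~\cite{SU19}, along with the case analysis over types of edges and its correction for double counting. Two smaller changes remove two further steps. First, we require $r\gtrsim1/\eps$. Then $r$ itself can serve as the noise scale, and no smooth upper bound has to be constructed and maximized. Second, we let the window depend on $\ad$. Then $G(n,p)$ needs no preliminary private estimate of $p$, and no composition.

Several ingredients are borrowed. From~\cite{SU19} we take the overall plan and the device of widening the window until few nodes lie outside it. Part~(a) of Lemma~\ref{lem:stable} is essentially their observation about this device. The noise addition is an instance of the smooth sensitivity method of Nissim, Raskhodnikova, and Smith~\cite{NRS07}. Clipping outlying values is the classical technique of winsorization. Degree-based estimators for corrupted \ER\ graphs were studied, without privacy, by Acharya et al.~\cite{AJKSZ22}.

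\section{Preliminaries}

Let $\cG_n$ denote the graphs on the node set $\{1,\dots,n\}$, where $n\ge2$. We write $G\sim G'$ if there is a node $w$ such that $G$ and $G'$ have the same edges apart from those at $w$. A graph with $m$ edges has density $p_G=m/N$ and average degree $\ad_G=2m/n$. Rewiring a node changes $m$ by less than $n$, so
\begin{equation}\label{eq:avg}
|\ad_G-\ad_{G'}|\le2\qquad\text{whenever }G\sim G'.
\end{equation}
As in~\cite{SU19}, running times count operations on real numbers and draws from a continuous distribution at unit cost.

\begin{definition}[Differential Privacy~\cite{DMNS06}]
A randomized algorithm $\cA\colon\cG_n\to\R$ is \emph{$\eps$-node-DP} if $\Pr[\cA(G)\in S]\le e^\eps\Pr[\cA(G')\in S]$ for all $G\sim G'$ and all measurable $S\subseteq\R$.
\end{definition}

\mypar{Noise with a Data-Dependent Scale.}
Throughout the paper we set
\[
\lambda=127/\eps,
\]
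and $Z$ is an independent random variable with density $\frac32(1+|z|)^{-4}$. It satisfies $\E[Z]=0$ and $\E[Z^2]=3\int_0^\infty z^2(1+z)^{-4}\,dz=1$. It can be sampled by giving a random sign to $U^{-1/3}-1$, with $U$ uniform on $(0,1)$.

The next lemma is the case of smooth sensitivity~\cite{NRS07} that we need. Our noise distribution is chosen to make the proof short, and we have not optimized constants. See Hlad\'ik and T\v{e}tek~\cite{HT24} for a related and more carefully tuned distribution.

\begin{lemma}[DP via a Slowly Changing Scale]\label{lem:noise}
Suppose that $f\colon\cG_n\to\R$ and $r\colon\cG_n\to[\lambda,\infty)$ satisfy
\[
|r(G)-r(G')|\le1\qquad\text{and}\qquad|f(G)-f(G')|\le30\,r(G)
\]
for all $G\sim G'$. Then releasing $f(G)+\lambda\, r(G)\,Z$ is $\eps$-node-DP.
\end{lemma}

\begin{proof}
Write $f,r$ for the values at $G$ and $f',r'$ for those at $G'$. On input $G$, the output has density $h(y)=\frac32(\lambda r)^3/(\lambda r+|y-f|)^4$. Define $h'$ in the same way for $G'$. We have $r/r'\le1+1/r'\le1+1/\lambda$. Also, $\lambda r'+|y-f'|$ exceeds $\lambda r+|y-f|$ by at most $\lambda+30r\le31r$. Hence, for every $y$,
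\[
\frac{h(y)}{h'(y)}
=\Big(\frac r{r'}\Big)^3\left(\frac{\lambda r'+|y-f'|}{\lambda r+|y-f|}\right)^4
\le\Big(1+\frac1\lambda\Big)^3\Big(1+\frac{31}\lambda\Big)^4
\le e^{127/\lambda}=e^\eps.\qedhere
\]
\end{proof}

\section{A Degree-Based Estimator for Concentrated-Degree Graphs}

This section defines our estimator and proves Theorem~\ref{thm:cd-informal}.

\subsection{The Estimator}

A \emph{width function} is a map $\kappa\colon\cG_n\to[0,\infty)$, fixed in advance, such that $|\kappa(G)-\kappa(G')|\le1$ whenever $G\sim G'$. It expresses how far we expect the degrees to stray from their average. For Theorem~\ref{thm:cd-informal}, $\kappa$ is just the constant $k$. The estimator is Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Estimating the edge density by subtracting excess degrees.}\label{alg}
\KwIn{A graph $G\in\cG_n$ with $m$ edges, a parameter $\eps>0$, and a width function $\kappa$.}
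\KwOut{An estimate $\cA(G)$ of the edge density.}
\smallskip
For each node $v$, let $x_v=\deg_G(v)-\ad_G$.\;
Let $r$ be the least integer $t\ge\lambda+\kappa(G)$ such that at most $t$ nodes have $|x_v|>3t$.\;
For each node $v$, let $e_v=\operatorname{median}(x_v-3r,\;0,\;x_v+3r)$.\;
Let $f=m-\sum_ve_v$.\;
Return $(f+\lambda rZ)/N$.\;
\end{algorithm}

The integer $r$ exists, because no graph has more than $n$ nodes to count. In fact
\begin{equation}\label{eq:rmax}
1\le r\le\max\{n,\lceil\lambda+\kappa(G)\rceil\}.
\end{equation}
The \emph{excess} $e_v$ is what remains of $x_v$ after clipping, in the sense that $x_v-e_v$ is the point of $[-3r,3r]$ nearest to $x_v$. In particular,
\begin{equation}\label{eq:excess}
|x_v-e_v|\le3r\ \text{ for all $v$,}\qquad\text{and}\qquad e_v\ne0\ \text{ for at most $r$ nodes $v$.}
\end{equation}
If an output in $[0,1]$ is wanted, rounding to that interval preserves privacy and cannot increase the error.

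\subsection{Analysis of Sensitivity and Accuracy}

We first check the hypotheses of Lemma~\ref{lem:noise}. Primes denote quantities computed from $G'$.

\begin{lemma}\label{lem:stable}
If $G\sim G'$, then \textup{(a)} $|r-r'|\le1$ and \textup{(b)} $|f-f'|\le30r$.
\end{lemma}

\begin{proof}
Let $w$ be the rewired node. Every other degree changes by at most $1$, so~\eqref{eq:avg} gives
\begin{equation}\label{eq:dev}
|x_v-x'_v|\le3\qquad\text{for all }v\ne w.
\end{equation}

(a) By~\eqref{eq:dev}, a node with $|x'_v|>3(r+1)$ either is $w$ or has $|x_v|>3r$. There are thus at most $r+1$ such nodes. Since also $r+1\ge\lambda+\kappa(G')$, we get $r'\le r+1$. By symmetry, $r\le r'+1$.

(b) Because $\deg_G(w)=\ad_G+x_w$, we have the identity
\[
f=\big(m-\deg_G(w)\big)\;+\;\ad_G\;+\;(x_w-e_w)\;-\;\sum_{v\ne w}e_v ,
\]
and likewise for $G'$. The first term counts the edges that avoid $w$, so it is the same in both graphs. The second changes by at most $2$, by~\eqref{eq:avg}. The third changes by at most $3r+3r'$, by~\eqref{eq:excess}. In the sum, at most $r+r'$ terms are nonzero in one graph or the other. Each is a median of three numbers that move by at most $6$, by~\eqref{eq:dev} and~(a), so it too moves by at most $6$. Altogether,
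\[
|f-f'|\le2+9(r+r')\le18r+11\le30r.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:cd}
For every $n\ge2$, every $\eps>0$, and every width function $\kappa$, Algorithm~\ref{alg} is $\eps$-node-DP. Given the degrees and $\kappa(G)$, it runs in time $O(n)$. If $G\in\cG_{n,\kappa(G)}$, then
\[
f=m\qquad\text{and}\qquad r=\lceil\lambda+\kappa(G)\rceil .
\]
In particular, if $\kappa$ is a constant $k\ge1$, then every $G\in\cG_{n,k}$ satisfies
\[
\E_{\cA}\big[(\cA(G)-p_G)^2\big]=\frac{\lambda^2\lceil\lambda+k\rceil^2}{N^2}
=O\left(\frac{k^2}{\eps^2n^4}+\frac1{\eps^4n^4}\right).
\]
\end{theorem}

\begin{proof}
Privacy follows from Lemmas~\ref{lem:noise} and~\ref{lem:stable}, since $r\ge\lambda$.

For the running time, only the search for $r$ needs comment. For an integer $t$, we have $|x_v|>3t$ exactly when $\lceil|x_v|/3\rceil>t$. A histogram of the numbers $\lceil|x_v|/3\rceil\in\{0,\dots,n\}$ therefore gives all the required counts in time $O(n)$.

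If every $|x_v|$ is at most $\kappa(G)$, then no node has $|x_v|>3t$ for the first candidate $t=\lceil\lambda+\kappa(G)\rceil$. So $r$ equals this candidate, every $e_v$ is zero, and $f=m$. The error is then $\lambda rZ/N$, and $\E[Z^2]=1$.
\end{proof}

The degrees can be computed in time $O(n^2)$, so this proves Theorem~\ref{thm:cd-informal}.

\section{Application to \ER\ Graphs}

To estimate $p$, we run Algorithm~\ref{alg} with
\begin{equation}\label{eq:kappa}
\kappa(G)=\phi(\ad_G),\qquad\text{where}\quad\phi(d)=\sqrt{L(d+L)}\quad\text{and}\quad L=200\ln(n+\eps).
\end{equation}
Note that $L=O(\log n)$ for all $\eps\le\mathrm{poly}(n)$. On $[0,\infty)$ the derivative of $\phi$ is $L/(2\phi)\le\frac12$, so $\phi$ is $\frac12$-Lipschitz. By~\eqref{eq:avg}, $\kappa$ is a width function. Theorem~\ref{thm:cd} thus gives $\eps$-node-DP and running time $O(n^2)$.

For accuracy we use the Chernoff bound~\cite[Theorem~2.1]{JLR00}: a binomial random variable $X$ with mean $\mu$ satisfies, for all $t>0$,
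\begin{equation}\label{eq:chernoff}
\Pr\big[|X-\mu|\ge t\big]\le2\exp\left(-\frac{t^2}{2\mu+2t/3}\right).
\end{equation}

\begin{theorem}\label{thm:er}
For every $n\ge2$, $\eps>0$, and $p\in[0,1]$, Algorithm~\ref{alg} with the width function~\eqref{eq:kappa} satisfies
\[
\E_{G\sim G(n,p),\,\cA}\big[(\cA(G)-p)^2\big]
=\frac{p(1-p)}{\binom n2}
+O\left(\frac{pL}{\eps^2n^3}+\frac{L^2}{\eps^2n^4}+\frac1{\eps^4n^4}\right).
\]
\end{theorem}

\begin{proof}
Each degree is binomial with mean $\mu=(n-1)p$. Put $\sigma=\phi(\mu)$, so that $L\le\sigma\le\mu+L$. Let $B$ be the event that some degree differs from $\mu$ by at least $t=\sigma/3$. We have $t^2=\frac19L(\mu+L)$ and $2\mu+2t/3\le\frac{20}9(\mu+L)$, so~\eqref{eq:chernoff} and a union bound give
\[
\Pr[B]\le2ne^{-L/20}\le(n+\eps)^{-8}.
\]

Outside $B$, the average degree is also within $\sigma/3$ of $\mu$. Hence $|x_v|\le2\sigma/3$ for all $v$, and $|\kappa(G)-\sigma|\le\sigma/6$. So $G\in\cG_{n,\kappa(G)}$, and Theorem~\ref{thm:cd} gives $f/N=p_G$ and $r\le\lambda+2\sigma$.

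On $B$, crude bounds suffice. Since $|e_v|\le|x_v|\le n-1$, we have $|f-m|\le2N$, and so $|f/N-p|\le3$. Since $\kappa(G)\le\sigma+(n-1)/2$, the bound~\eqref{eq:rmax} gives $r\le\lambda+\sigma+n$.

The noise $Z$ is independent of $G$ and has mean $0$ and variance $1$. Therefore
\[
\E\big[(\cA(G)-p)^2\big]=\E\big[(f/N-p)^2\big]+\frac{\lambda^2}{N^2}\E[r^2].
\]
The first term differs from $\E[(p_G-p)^2]=p(1-p)/N$ by at most $9\Pr[B]\le9/(\eps^2n^6)$. In the second term,
\[
\E[r^2]\le2(\lambda+2\sigma)^2+2n^2\Pr[B]=O(\lambda^2+npL+L^2).
\]
Substituting $\lambda=127/\eps$ and $N\ge n^2/4$ gives the stated bound.
\end{proof}

The first two terms inside the $O(\cdot)$ add up to at most $2L^2\max\{p,1/n\}/(\eps^2n^3)$, which proves Theorem~\ref{thm:er-informal}.

\end{document}
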